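\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,times}

\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\blacksquare$\vskip\belowdisplayskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\om}{\omega_{\star}}
\newcommand{\pmin}{\pi_{\min}}
\newcommand{\desc}[1]{\lfloor #1\rfloor}

\title{Self-calibrating estimation of latent tree graphical models:
A short proof in the Kesten-Stigum regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mossel, Roch and Sly proved that Gaussian and discrete reversible models
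on a balanced latent tree with $n$ leaves can be estimated from
$O(\log^2 n)$ samples throughout the Kesten-Stigum regime, without
discretizing the edge weights. We give a short proof. Our estimator at a
hidden vertex is the average of the estimators at its two children,
divided by the square root of their empirical covariance. The inequality
of arithmetic and geometric means keeps it on the right scale, so it
needs no estimates of edge weights, biases or eigenvectors. The method
also lowers the sample requirement to $O(\log n)$ for Gaussian models and
to $O(\log^2 n/\log\log n)$ for discrete ones.
\end{abstract}

\section{Introduction}

\paragraph{Background}
In a latent tree model, a Markov process runs along the edges of an
unknown tree and is observed only at the leaves. The standard example
comes from phylogenetics, where the leaves are present-day species and
each site of a sequence alignment provides one sample. The task is to
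recover the tree and its edge weights from few samples. Correlations
between leaves decay exponentially with distance, so no single pair of
leaves says much about the top of a deep tree. A remedy is to combine many
leaves into estimates of the hidden states. On a binary tree, linear
combinations retain information at every depth when the edge weights are
bounded by some $g<\ln\sqrt2$. This is the Kesten-Stigum (KS)
regime~\cite{KS66,MP03}.

\paragraph{Steel's Conjecture}
Steel~\cite{Ste01} conjectured that, for the two-state symmetric model,
$O(\log n)$ samples determine the tree in this regime.
Mossel~\cite{Mos04} proved this for balanced trees. General trees were
treated by Daskalakis, Mossel and Roch~\cite{DMR11}, and general
reversible models by Roch~\cite{Roc11}, under the assumption that the edge
weights lie on a grid. That assumption allows the weights to be recovered
exactly. Without it, small errors in the coefficients of a linear
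estimator can compound over the $\log n$ levels.

Mossel, Roch and Sly~\cite{MRS13} removed the assumption on balanced
trees, for both Gaussian and reversible models, using $O(\log^2 n)$
samples. At each level they estimate edge weights, measure the biases of
the current estimators, and obtain new coefficients from a constrained
minimization. When the rate matrix is unknown, they also estimate its
second eigenvector and follow the components of the error through the
recursion. We know of no other proof of their theorem.

\paragraph{Our contributions}
We prove the theorem of~\cite{MRS13} with the recursion
\begin{equation}\label{eq:idea}
S_x=\frac{S_y+S_z}{2\sqrt{\hC(y,z)}},
\end{equation}
where $y,z$ are the children of $x$ and $\hC(y,z)$ is the empirical
covariance of $S_y$ and $S_z$. Biases are never measured. Edge weights
play no part in the induction and are read off at the end. For discrete
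models, $\hC$ is the operator norm of a covariance matrix, which makes
eigenvector estimation unnecessary. The proof uses only textbook
concentration inequalities. As a supplement, we show that $O(\log n)$
samples suffice for Gaussian models, which answers the Gaussian case of a
question in~\cite{MRS13}.

\paragraph{Further related work}
Several ingredients are borrowed. Building the tree one level at a time
from estimated hidden states is due to Mossel~\cite{Mos04}. Choosing the
coefficients of a linear estimator recursively, from fresh blocks of
samples, is the approach of~\cite{MRS13}. Roch~\cite{Roc11} showed that
unweighted averaging works without discretization under a molecular clock.
Subgaussian bounds for linear estimators are due to Peres and
Roch~\cite{PR11}; we prove the version we need by a martingale argument.
The cancellation of biases in the four-point formula appears
in~\cite{DMR11}. Our sibling test is a product form of the four-point
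condition, close to that of Anandkumar et al.~\cite{ACH11}, who use
products of singular values of second-moment matrices. For two leaves, our
operator norm is the classical maximal correlation~\cite{Ren59}. The union
bound over rounded answers in Section~\ref{sec:gtrproof} is the
description-length argument of adaptive data analysis~\cite{DFH15}. For
the robustness of likelihood-based root estimators in the two-state model
with short edges, see~\cite{CLRS25}.

\subsection{Definitions}

\noindent\textbf{Trees and metrics.}
A \emph{balanced tree} is a complete rooted binary tree with $n=2^h$
labeled leaves and positive edge weights. We assume $h\ge2$ and write
$\log$ for $\log_2$. The leaves form level $0$ and the root is on level
$h$. For a non-root vertex $v$, let $\bar v$ be its parent, let $\tau_v$
be the weight of the edge between them, and put $\rho_v=e^{-\tau_v}$. The
total weight of the path from $u$ to $v$ is $\tau(u,v)$. The set of leaves
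in the subtree rooted at $u$ is $\desc u$.

\medskip
\noindent\textbf{Markov random fields on trees.}
In each of the following models, a \emph{sample} is an independent copy of
the leaf states.

\begin{definition}[Gaussian (GMRFT) Model]
The root state is standard normal, and
$X_v=\rho_vX_{\bar v}+\sqrt{1-\rho_v^2}\,G_v$ at every other vertex, where
the $G_v$ are further independent standard normals. Thus
$\E[X_uX_v]=e^{-\tau(u,v)}$.
\end{definition}

\begin{definition}[General Time-Reversible (GTR) Model]
Let $Q$ be a $q\times q$ matrix with positive off-diagonal entries and
zero row sums, such that $\pi_iQ_{ij}=\pi_jQ_{ji}$ for a positive
probability vector $\pi$. Its eigenvalues are normalized so that
$\lambda_1=0$ and $-1=\lambda_2\ge\dots\ge\lambda_q$. The root state has
law $\pi$, and the state $Z_v\in\{1,\dots,q\}$ is obtained from
$Z_{\bar v}$ through the transition matrix $e^{\tau_vQ}$, independently on
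each edge. We put $\pmin=\min_i\pi_i$.
\end{definition}

\noindent\textbf{Concentration.}
A real random variable $U$ is \emph{$s$-subgaussian} if
$\E e^{tU}\le e^{s^2t^2/2}$ for all real $t$. We use two standard facts.
\begin{itemize}
\item[(H)] \emph{Hoeffding's lemma}~\cite{Hoe63}. A mean-zero variable
with values in an interval of length $2s$ is $s$-subgaussian.
\item[(B)] \emph{Bernstein's inequality}~\cite[Sections 2.5--2.8]{Ver18}.
Let $U,U'$ be $s$-subgaussian, possibly dependent, and let $W$ be $U$ or
$UU'$. For $\eta>0$, the average of $K$ independent copies of $W$ is
within $\eta$ of $\E W$ except with probability at most $2e^{-cK}$, where
$c=c(s,\eta)>0$.
\end{itemize}

\subsection{Results}

Fix $0<f<g<\ln\sqrt2$ and a tolerance $\alpha>0$. From now on all edge
weights lie in $(f,g)$. An algorithm \emph{succeeds} if it returns the
leaf-labeled tree and all edge weights to within $\alpha$. As usual, the
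two edges at the root count as one edge for this purpose: by
reversibility, the law of the samples depends only on the sum of their
weights.

\begin{theorem}[Main Result: GMRFT Models]\label{thm:gauss}
There are a polynomial-time algorithm and a constant
$\kappa=\kappa(f,g,\alpha)$ such that, given $k\ge\kappa\log^2n$ samples
from a GMRFT model, the algorithm succeeds with probability at least
$1-1/n$.
\end{theorem}

\begin{theorem}[Main Result: GTR Models]\label{thm:gtr}
Let $q\ge2$. There is a polynomial-time algorithm, using no knowledge of
$Q$ or $\pi$, that succeeds with probability at least $1-1/n$ given
$k\ge\kappa'\log^2n/\log\log n$ samples from a $q$-state GTR model, where
$\kappa'=\kappa'(f,g,\alpha,\pmin)$. In particular, for any $\kappa>0$ and
every fixed $Q$, its failure probability with $\kappa\log^2n$ samples
tends to $0$ as $n\to\infty$.
\end{theorem}

These contain the two main results of~\cite{MRS13} (Theorems 1 and 3 of
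the arXiv version). Their lower bound outside the KS regime is a separate
result, which we do not revisit.

\begin{remark}
The last sentence of Theorem~\ref{thm:gtr} gives a constant $\kappa$ that
is independent of $Q$, as stated in~\cite{MRS13}. How large $n$ must be
necessarily depends on $\pmin$: if $q=2$ and $nk\pmin\to0$, then with
probability tending to $1$ all observed states are equal.
\end{remark}

The following supplement is not used in the proofs of the main results.

\begin{theorem}[Logarithmic Sample Size: GMRFT Models]\label{thm:log}
Theorem~\ref{thm:gauss} holds with $\log n$ in place of $\log^2n$.
\end{theorem}

\subsection{Proof Overview}

Consider the Gaussian model and ignore sampling error. Suppose that
$\E[S_y\mid X_x]=sX_x$ and $\E[S_z\mid X_x]=tX_x$, with $s,t>0$. Since
$S_y$ and $S_z$ are independent given $X_x$, their covariance is $st$.
Hence~\eqref{eq:idea} gives
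\[
\E[S_x\mid X_x]=b_xX_x,\qquad b_x=\frac{s+t}{2\sqrt{st}}\ge1.
\]
This holds whatever $s$ and $t$ are, so a loss of signal at lower levels
is not passed upward. The same inequality at $y$ and $z$ gives
$s,t\ge e^{-g}$. The coefficient in~\eqref{eq:idea} is therefore at most
$e^g/2$, and the variance stays bounded provided that $2(e^g/2)^2<1$. This
is the KS condition.

With signal and variance both of constant order, $O(\log n)$ samples
estimate all covariances on a level, and a four-point test finds the next
level. For GTR models only the definition of $\hC$ changes.

\section{Gaussian Model}

Apart from Proposition~\ref{prop:conc}, the propositions of this section
are deterministic and will serve for both models. Set
\[
\delta=\frac{\ln\sqrt2-g}{3},\qquad
\om=\frac{e^{g+2\delta}}{2},\qquad
\sigma^2=\frac{4}{1-2\om^2},\qquad
\eps=\frac{\min\{\delta,\,1-e^{-4f},\,\alpha\}}{200}.
\]
Then $2\om^2<1$, $\delta<1/8$ and $\eps<1/1000$.

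\subsection{Recursive Linear Estimator}

\paragraph{Linear estimator}
Give each internal vertex $x$ a \emph{gain} $\omega_x>0$. At a leaf $a$,
put $S_a=X_a$ and $b_a=1$. At a vertex $x$ with children $y,z$, put
\begin{equation}\label{eq:rec}
S_x=\omega_x(S_y+S_z),\qquad b_x=\omega_x(\rho_yb_y+\rho_zb_z).
\end{equation}
The numbers $b_x$ appear only in the analysis. For distinct $u,v$ on the
same level, define
\begin{equation}\label{eq:C}
C(u,v)=b_ub_v\,e^{-\tau(u,v)}.
\end{equation}
For $x$ in the subtree of $u$, let $w_{ux}$ be the product of the gains on
the path from $u$ to $x$, with $x$ excluded. Unrolling~\eqref{eq:rec}
gives $S_u=\sum_{a\in\desc u}w_{ua}X_a$ and
$b_u=\sum_{a\in\desc u}w_{ua}e^{-\tau(u,a)}$, so that
\begin{equation}\label{eq:expand}
C(u,v)=\sum_{a\in\desc u}\ \sum_{a'\in\desc v}w_{ua}w_{va'}\,e^{-\tau(a,a')}.
\end{equation}
For deterministic gains this equals $\E[S_uS_v]$. Given a block of $K$
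samples, let $S_u^i$ be the value of $S_u$ on the $i$th one, and estimate
$C(u,v)$ by
\[
\hC(u,v)=\Big|\frac1K\sum_{i=1}^KS_u^iS_v^i\Big|.
\]

\paragraph{Recursive conditions}
Call a vertex \emph{calibrated} if every internal vertex $x$ of its
subtree (itself included) satisfies
\begin{equation}\label{eq:cal}
\omega_x\le\om,\qquad e^{-\delta}\le b_x\le2.
\end{equation}
Leaves are calibrated. Call a level \emph{good} if its vertices are
calibrated and $|\hC(u,v)-C(u,v)|\le\eps$ for all distinct $u,v$ on it.
Let $u,v$ be $2j$ edges apart on a good level, where $j\ge1$. Since
$g+\delta<\ln\sqrt2$,
\begin{equation}\label{eq:range}
2^{-j}\le C(u,v)\le4,
\end{equation}
and consequently
\begin{equation}\label{eq:logerr}
|\ln\hC(u,v)-\ln C(u,v)|\le\frac{\eps}{1/8-\eps}\le10\eps
\qquad\text{if } j\le3.
\end{equation}

\begin{proposition}[Recursive Linear Estimator: Calibration]\label{prop:cal}
Let the children $y,z$ of $x$ lie on a good level, and let
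$\omega_x=\frac12\hC(y,z)^{-1/2}$. Then
\[
\omega_x\le\om,\qquad
e^{-\delta/2}\le\omega_x(\rho_yb_y+\rho_zb_z)\le3/2.
\]
\end{proposition}

\begin{proof}
Put $s=\rho_yb_y$ and $t=\rho_zb_z$. Both lie in
$[e^{-g-\delta},2]\subset[1/2,2]$, and $C(y,z)=st$.
By~\eqref{eq:logerr}, $\omega_x=e^{\zeta}/(2\sqrt{st})$ with
$|\zeta|\le5\eps\le\delta/2$. The first claim follows from
$\sqrt{st}\ge e^{-g-\delta}$. The second follows from
\[
1\le\frac{s+t}{2\sqrt{st}}\le\frac54,
\]
which holds because $\sqrt{s/t}\in[1/2,2]$, and from $e^{\delta/2}<6/5$.
\end{proof}

By~\eqref{eq:rec}, the vertex $x$ is then calibrated.

\begin{proposition}[Concentration of Covariance Estimates]\label{prop:conc}
For deterministic gains and distinct calibrated vertices $u,v$ on the same
level,
\[
\prob\big[\,|\hC(u,v)-C(u,v)|>\eps\,\big]\le2e^{-cK},
\qquad c=c(g,\eps)>0.
\]
\end{proposition}

\begin{proof}
At a calibrated vertex $x$ with children $y,z$,
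\begin{align*}
\var[S_x]&=\omega_x^2\big(\var[S_y]+\var[S_z]+2C(y,z)\big)\\
&\le\om^2\big(\var[S_y]+\var[S_z]\big)+4.
\end{align*}
By induction $\var[S_x]\le\sigma^2$. So the centered Gaussian variables
$S_u,S_v$ are $\sigma$-subgaussian, and (B) applies.
\end{proof}

\subsection{Topology Reconstruction}

For distinct $u,v$ on a level with at least four vertices, let
\[
\Delta(u,v)=\max_{u',v'}\big[C(u,u')C(v,v')-C(u,v)C(u',v')\big],
\]
where $u',v'$ range over that level with $u,v,u',v'$ distinct. Define
$\hD$ in the same way from $\hC$.

\begin{proposition}[Sibling Test]\label{prop:sib}
On a good level with at least four vertices, the sibling of $u$ is the
unique minimizer of $\hD(u,\cdot)$.
\end{proposition}

\begin{proof}
Both products in $\Delta$ contain the factor $b_ub_vb_{u'}b_{v'}$. If
$u,v$ are siblings with parent $x$, then for all $u',v'$,
\[
\tau(u,u')+\tau(v,v')=\tau(u,v)+\tau(x,u')+\tau(x,v')
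\ge\tau(u,v)+\tau(u',v'),
\]
so $\Delta(u,v)\le0$. Otherwise take $u',v'$ to be the respective siblings
of $u,v$. Then
\begin{equation}\label{eq:four}
C(u,v)C(u',v')=e^{-2\tau(\bar u,\bar v)}\,C(u,u')C(v,v').
\end{equation}
Since $\tau(\bar u,\bar v)>2f$, this and~\eqref{eq:range} give
$\Delta(u,v)\ge(1-e^{-4f})/4\ge50\eps$. Replacing $C$ by $\hC$ changes
each product by at most $8\eps+\eps^2\le9\eps$. Hence $\hD(u,v)\le18\eps$
in the first case and $\hD(u,v)\ge32\eps$ in the second.
\end{proof}

The algorithm is given in Figure~\ref{fig:algo}.

\begin{figure}[ht]
\centering
\framebox{\begin{minipage}{0.92\textwidth}\small
\textbf{Algorithm}\\
\textit{Input:} a block of samples for each level $0,\dots,h-1$.\\
\textit{Output:} a tree with edge weights.
\begin{itemize}
\item For $\ell=0,\dots,h-1$:
\begin{enumerate}
\item \textbf{Covariances.} Using the gains chosen so far and the block
for level $\ell$, compute $\hC(u,v)$ for all distinct $u,v$ on that level.
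\item \textbf{Siblings.} Pair each $u$ with the minimizer of
$\hD(u,\cdot)$. If only two vertices remain, pair them.
\item \textbf{Gains.} Give each pair $y,z$ a parent $x$, with
$\omega_x=\frac12\hC(y,z)^{-1/2}$.
\end{enumerate}
\item Compute the edge weights as in Proposition~\ref{prop:weights}.
\end{itemize}
\end{minipage}}
\caption{The algorithm. It reports failure if a step is not well defined.}
\label{fig:algo}
\end{figure}

\subsection{Estimating the Edge Weights}

\begin{proposition}[Edge Weights]\label{prop:weights}
If levels $0,\dots,h-1$ are good, then the tree and the values $\hC$
determine all edge weights to within $30\eps\le\alpha$.
\end{proposition}

\begin{proof}
Let $y,z$ be distinct vertices on one level, at most four edges apart. If
they are leaves, then $\tau(y,z)=-\ln C(y,z)$. Otherwise let $u,u'$ be the
children of $y$ and $v,v'$ those of $z$. By~\eqref{eq:four},
\[
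\tau(y,z)=\frac12\ln\frac{C(u,u')C(v,v')}{C(u,v)C(u',v')}.
\]
In either case, by~\eqref{eq:logerr}, substituting $\hC$ for $C$ gives
$\tau(y,z)$ to within $20\eps$. This covers the two children of the root.
Any vertex $y$ on a lower level has a sibling $z$, and a cousin $z'$ four
edges away on the same level. Then
$\tau_y=\frac12[\tau(y,z)+\tau(y,z')-\tau(z,z')]$ is obtained to within
$30\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{sec:gaussproof}

\begin{proof}
Run the algorithm with $h$ disjoint blocks of $K=\lfloor k/h\rfloor$
samples. It takes polynomial time. Condition on the blocks for the levels
below $\ell$, and suppose that those levels are good. By
Propositions~\ref{prop:sib} and~\ref{prop:cal}, the tree is correct up to
level $\ell$ and the vertices on level $\ell$ are calibrated. The
conditioning fixes all gains up to that level, so
Proposition~\ref{prop:conc} applies to each pair on it.

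The levels contain fewer than $n^2$ pairs in total. Hence all levels are
good except with probability at most $2n^2e^{-cK}$, which is at most $1/n$
for large $\kappa$. Propositions~\ref{prop:sib} and~\ref{prop:weights}
then show that the algorithm succeeds.
\end{proof}

\subsection{Logarithmic Sample Size: Proof of Theorem~\ref{thm:log}}

In the Gaussian model, rotation invariance can replace fresh samples. We
use the spherical cap bound: a uniform unit vector $\theta\in\real^m$
satisfies $\prob[|\theta_1|>\eta]\le2e^{-m\eta^2/2}$
\cite[Lemma 2.2]{Bal97}.

\medskip
\begin{proof}
Use all $k$ samples on every level. Regard $X_u$ and $S_u$ as vectors in
$\real^k$, with inner product $\langle U,W\rangle=\frac1k\sum_iU^iW^i$ and
associated norm $|\cdot|$. For the analysis, define the gains and the
$S_u$ along the true tree, with $\omega_x=1$ if $\hC(y,z)=0$. The
algorithm computes these same vectors as long as its pairings are correct.
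In this proof only, define $b_u$ by the orthogonal decomposition
\[
S_u=b_uX_u+N_u,\qquad N_u\perp X_u.
\]
Keep the definitions~\eqref{eq:C} and~\eqref{eq:cal}.
Propositions~\ref{prop:cal}, \ref{prop:sib} and~\ref{prop:weights} remain
valid, since they use only these definitions and $b_a=1$ at the leaves.

Condition on $X_v$ for all $v$ that are not strict descendants of $u$.
Apply one orthogonal map fixing $X_u$ to all the vectors below $u$. This
preserves their conditional law and all gains in the subtree, and it acts
on $N_u$ by the same map. So, given also its length, $N_u$ is uniform on a
sphere in $X_u^\perp$. Fix a small $\eta>0$. By (B), the cap bound and
$|N_u|\le|S_u|$, the inequalities
\[
\big|\langle X_u,X_v\rangle-e^{-\tau(u,v)}\big|\le\eta,
\qquad
|\langle N_u,W\rangle|\le\eta\,|S_u|\,|W|
\]
all hold except with probability $O(n^2)e^{-c(\eta)k}$. In the first,
$u,v$ are arbitrary vertices. In the second, $u$ is any non-root vertex,
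and $W$ is $X_{\bar u}$, or $X_v$ or $S_v$ for some $v\ne u$ on the level
of $u$. Each such $W$ is fixed by the conditioning above.

On this event we show, level by level, that every $u$ is calibrated and
has $|S_u|\le\sigma$. This holds at the leaves. Assume it on level
$\ell<h$. For distinct $u,v$ on that level,
\[
\langle S_u,S_v\rangle
=b_ub_v\langle X_u,X_v\rangle+b_u\langle X_u,N_v\rangle
+\langle N_u,S_v\rangle=C(u,v)+O(\eta),
\]
where implied constants depend only on $g$. So the level is good if $\eta$
is small. Let $x$ have children $y,z$ on it. Proposition~\ref{prop:cal}
gives $\omega_x\le\om$. Also
$\langle S_y,X_x\rangle=\rho_yb_y+O(\eta)$, and likewise for $z$, so
\[
b_x=\frac{\langle S_x,X_x\rangle}{|X_x|^2}
=\omega_x(\rho_yb_y+\rho_zb_z)+O(\eta).
\]
By Proposition~\ref{prop:cal} again, this lies in $[e^{-\delta},2]$ if
$\eta$ is small. Finally, $|S_x|^2\le2\om^2\sigma^2+1/2\le\sigma^2$. This
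completes the induction, with $\eta$ depending only on $g$ and $\eps$. All
levels are therefore good, and the exceptional probability is at most
$1/n$ when $k\ge\kappa\log n$ with $\kappa$ large.
\end{proof}

\section{GTR Model with Unknown Rate Matrix}

We keep the algorithm, the numbers $b_u$ of~\eqref{eq:rec}, and the
quantity $C(u,v)$ of~\eqref{eq:C}. What we need is an estimate $\hC$ that
satisfies the analogue of Proposition~\ref{prop:conc}.

\subsection{Covariance Matrices}

Let $\mathbf e_1,\dots,\mathbf e_q$ be the standard basis of $\real^q$,
let $\Pi=\mathrm{diag}(\pi)$, and encode the states as
\[
X_v=\Pi^{-1/2}(\mathbf e_{Z_v}-\pi).
\]
This vector has mean zero, is orthogonal to $\sqrt\pi$, and has Euclidean
length at most $R=\pmin^{-1/2}$. By reversibility,
$A=\Pi^{1/2}Q\Pi^{-1/2}$ is symmetric. Choose orthonormal eigenvectors
$\mu_1=\sqrt\pi,\mu_2,\dots,\mu_q$ for its eigenvalues
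$\lambda_1,\dots,\lambda_q$, and put
\[
M_t=e^{tA}-\mu_1\mu_1^\top=\sum_{l=2}^qe^{\lambda_lt}\mu_l\mu_l^\top.
\]
Then $M_sM_t=M_{s+t}$ and $M_0X_v=X_v$. The joint law of $(Z_u,Z_v)$ is
the matrix $\Pi e^{\tau(u,v)Q}=\Pi^{1/2}e^{\tau(u,v)A}\Pi^{1/2}$, which
gives
\begin{equation}\label{eq:moments}
\E[X_v\mid Z_{\bar v}]=M_{\tau_v}X_{\bar v},\qquad
\E[X_uX_v^\top]=M_{\tau(u,v)}.
\end{equation}
For $t\ge0$ the matrices $M_t$ are positive semidefinite and have the
common top eigenvector $\mu_2$, with eigenvalue $e^{-t}$. The operator
norm is therefore additive on them:
\begin{equation}\label{eq:norm}
\Big\|\sum_jc_jM_{t_j}\Big\|=\sum_jc_je^{-t_j}
\qquad\text{for all } c_j,t_j\ge0.
\end{equation}
This holds whether or not $\lambda_2$ is a simple eigenvalue.

\subsection{Recursive Linear Estimator}

Define the vectors $S_u\in\real^q$ by~\eqref{eq:rec}. For deterministic
gains and distinct $u,v$ on the same level, \eqref{eq:expand},
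\eqref{eq:moments} and~\eqref{eq:norm} give
\begin{equation}\label{eq:Cnorm}
\big\|\E[S_uS_v^\top]\big\|=C(u,v).
\end{equation}
Since $\pi$ is unknown, the algorithm works with the observable vectors
$Y_u=\sum_{a\in\desc u}w_{ua}\mathbf e_{Z_a}$. In a block of $K$ samples,
let $\widehat\Sigma_{uv}$ be the centered empirical cross-covariance
matrix of $Y_u$ and $Y_v$. Let $\hat\pi$ be the empirical law of the state
at one fixed leaf, and put $\widehat\Pi=\mathrm{diag}(\hat\pi)$. Define
$\hC(u,v)$ to be
\[
\big\|\widehat\Pi^{-1/2}\,\widehat\Sigma_{uv}\,\widehat\Pi^{-1/2}\big\|
\]
rounded to the nearest multiple of $\eps$, or $0$ if $\widehat\Pi$ is
singular. The rounding is needed only in Section~\ref{sec:gtrproof}.

\begin{proposition}[Concentration of Covariance Estimates: GTR]\label{prop:concgtr}
For deterministic gains and distinct calibrated vertices $u,v$ on the same
level,
\[
\prob\big[\,|\hC(u,v)-C(u,v)|>\eps\,\big]\le5q^2e^{-cK},
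\qquad c=c(g,\eps,\pmin)>0.
\]
\end{proposition}

\begin{proof}
We first show that the coordinates of $S_u$ are subgaussian. Put
$\xi_u=X_u$, and $\xi_x=X_x-M_{\tau_x}X_{\bar x}$ for $x$ strictly below
$u$. For a leaf $a\in\desc u$, telescoping gives
$X_a=\sum_xM_{\tau(x,a)}\xi_x$, where $x$ runs over the path from $u$ to
$a$. Summing over $a$ with weights $w_{ua}=w_{ux}w_{xa}$, we get
\[
S_u=\sum_xw_{ux}B_x\xi_x,\qquad
B_x=\sum_{a\in\desc x}w_{xa}M_{\tau(x,a)},
\]
where $x$ now runs over the subtree of $u$. By~\eqref{eq:norm},
$\|B_x\|=b_x\le2$.

Reveal the states of this subtree one at a time, parents before children.
Given the states revealed before $Z_x$, each coordinate of
$w_{ux}B_x\xi_x$ has mean zero by~\eqref{eq:moments} and lies in an
interval of length $4Rw_{ux}$. There are $2^j$ vertices $x$ at depth $j$
below $u$, each with $w_{ux}\le\om^j$, so
\[
\sum_x(2Rw_{ux})^2\le4R^2\sum_{j\ge0}(2\om^2)^j=R^2\sigma^2.
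\]
Applying (H) conditionally at each step shows that every coordinate of
$S_u$ is $R\sigma$-subgaussian. The same is true of $S_v$.

The vector $Y_u-\Pi^{1/2}S_u$ is constant. Hence, with
$D=(\Pi\widehat\Pi^{-1})^{1/2}$ and with bars denoting averages over the
block,
\begin{equation}\label{eq:emp}
\widehat\Pi^{-1/2}\,\widehat\Sigma_{uv}\,\widehat\Pi^{-1/2}
=D\Big(\overline{S_uS_v^\top}-\overline{S_u}\;\overline{S_v}^{\top}\Big)D.
\end{equation}
Let $0<\eta\le\pmin/2$. By (B), all $q^2+3q$ entries of
$\overline{S_uS_v^\top}$, $\overline{S_u}$, $\overline{S_v}$ and $\hat\pi$
are within $\eta$ of their expectations, except with probability at most
$5q^2e^{-cK}$. Recall that $\E S_u=\E S_v=0$,
$\|\E[S_uS_v^\top]\|\le4$ and $q\le1/\pmin$. So on this event the
matrix~\eqref{eq:emp} is within $O(\eta)$ of $\E[S_uS_v^\top]$ in operator
norm, with a constant depending only on $\pmin$. Choose $\eta$ to make
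this error at most $\eps/2$. Rounding adds at most $\eps/2$,
and~\eqref{eq:Cnorm} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gtr}}\label{sec:gtrproof}

With Proposition~\ref{prop:concgtr} in place of
Proposition~\ref{prop:conc}, the argument of Section~\ref{sec:gaussproof}
already shows that $O(\log^2n)$ samples suffice, with a constant depending
on $\pmin$. To gain the factor $\log\log n$, we let each block serve
several levels.

\medskip
\begin{proof}
Put $L=\lfloor\log h\rfloor$. Split the samples into $\lceil h/L\rceil$
blocks of equal size $K$, discarding any remainder, and use each block for
$L$ consecutive levels (fewer for the last block). On a good level, $\hC$
is a multiple of $\eps$ in $[0,5]$. So the gains computed from it lie in a
fixed set $\Omega$ of at most $5/\eps$ positive numbers.

Consider the block first used on level $\ell_0$. Condition on the earlier
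blocks and suppose that all lower levels are good. This fixes the gains up
to level $\ell_0$. Take distinct vertices $u,v$ of the true tree on a
level $\ell$ served by the block. Their subtrees contain
$2(2^{\ell-\ell_0}-1)\le h$ gains that are not yet fixed. There are at
most $(5/\eps)^h$ ways to choose these gains in $\Omega$ so that $u$ and
$v$ are calibrated. Apply Proposition~\ref{prop:concgtr} to every such
pair and every such choice.

Suppose that none of these applications fails. We claim that the levels
served by the block are all good. Indeed, if the levels below $\ell$ are
good, then by Propositions~\ref{prop:sib} and~\ref{prop:cal} the algorithm
has built the true tree up to level $\ell$, with calibrated vertices and
gains in $\Omega$. Its gains are thus among the choices just considered,
so level $\ell$ is good.

Summing over the blocks, all levels are good except with probability at
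most
\[
n^2\,(5/\eps)^h\cdot5q^2e^{-cK}.
\]
This is at most $1/n$ once $K/h$ exceeds a constant depending on
$g,\eps,\pmin$. Since there are $O(h/\log h)$ blocks, it suffices that
$k\ge\kappa'h^2/\log h$. Propositions~\ref{prop:sib}
and~\ref{prop:weights} again show that the algorithm succeeds.
\end{proof}

\section{Concluding remarks}

Dividing by the square root of the sibling covariance is enough to keep a
recursive linear estimator stable in the whole KS regime. Two questions
from~\cite{MRS13} are not settled here.
\begin{itemize}
\item Do $O(\log n)$ samples suffice for every GTR model? The proof of
Theorem~\ref{thm:log} relies on rotations of the sample vectors, and
discrete models lack this symmetry.
\item Can the balance assumption be dropped? Our sibling test uses the
fact that every vertex on the current level has its sibling on that level.
General trees would call for a combinatorial procedure such as that
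of~\cite{DMR11}.
\end{itemize}

\end{document}
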